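\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}{Example}
\newtheorem{rema}{Remark}[section]

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SM}{\mathbb{M}^{n+1}_m}
\newcommand{\So}{\Sigma_{O}}
\newcommand{\Sh}{\Sigma_{H}}
\newcommand{\fg}{\breve g}
\newcommand{\bg}{\bar g}
\newcommand{\bRic}{\overline{\mathrm{Ric}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The localized Penrose inequality beyond convexity]{The localized Penrose inequality with \\ non-convex Schwarzschild reference}
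\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Miao bounded the area of the minimal boundary of a compact manifold with nonnegative scalar curvature by comparing its outer boundary with an isometric hypersurface $\Sigma$ in a spatial Schwarzschild manifold. They required $\Sigma$ to be star-shaped and $2$-convex, with nonpositive ambient Ricci curvature in the normal direction.

We prove their inequality, in every dimension, for all star-shaped, mean convex $\Sigma$ satisfying $\sigma_2+H_m\,\p_\nu N\ge 0$, where $N$ is the static potential. This allows $\sigma_2$ to be negative, so it admits non-convex surfaces in dimension three. The coefficient $1$ in this condition is the best possible constant. Star-shapedness is automatic in dimension three, and in higher dimensions it cannot be relaxed by any positive angle, even for $2$-convex hypersurfaces. The counterexamples come from a nonlinear necessary condition, which also shows that positivity of the Brown--York stress tensor is not sufficient in dimensions above three.
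\end{abstract}

\maketitle

\section{Introduction and statement of results}

For $n\ge 2$ and $m>0$, let
\[
(\SM,\bg)=\left(\left\{x\in\R^{n+1}: |x|^{n-1}\ge \tfrac m2\right\},\ (1+y)^{\frac4{n-1}}g_E\right),
\qquad y=\tfrac m2|x|^{1-n},
\]
be the spatial Schwarzschild manifold, with static potential $N=\frac{1-y}{1+y}$. Here $g_E$ is the Euclidean metric. Throughout, $\Sigma$ is a smooth, closed, connected hypersurface embedded in the interior of $\SM$ and enclosing the horizon $\p\SM$. We write $\nu$, $\gamma$, $A$, $H_m$ for its outward unit normal, induced metric, second fundamental form and mean curvature, and $\sigma_2=\frac12(H_m^2-|A|^2)$. It is \emph{star-shaped} if $\p_\nu N>0$, and \emph{$2$-convex} if $H_m>0$ and $\sigma_2>0$. Our main result is the following.

\begin{theo}\label{thm-main}
Let $(\Omega^{n+1},\fg)$, $n\ge2$, be a compact, connected, orientable manifold with nonnegative scalar curvature, whose boundary is a disjoint union $\So\cup\Sh$ such that
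\begin{enumerate}
\item[(i)] the mean curvature $H$ of $\So$ is positive;
\item[(ii)] $\Sh$ is minimal or empty.
\end{enumerate}
Let $\cA$ be the infimum of the areas of hypersurfaces in $\Omega$ enclosing $\Sh$, with $\cA=0$ if $\Sh=\emptyset$. Suppose $\So$ is isometric to a star-shaped hypersurface $\Sigma\subset\SM$ with
\begin{equation}\label{eq-cond}
H_m>0\qquad\text{and}\qquad \sigma_2+H_m\,\p_\nu N\ge0 .
\end{equation}
Then, identifying $\So$ with $\Sigma$ and writing $\omega_n=|\mathbb S^n|$,
\begin{equation}\label{eq-main}
m+\frac1{n\omega_n}\int_\Sigma N(H_m-H)\,d\sigma\ \ge\ \frac12\left(\frac{\cA}{\omega_n}\right)^{\frac{n-1}n}.
\end{equation}
If equality holds, then $H=H_m$ and both sides equal $m$.

If $n<7$ and $\Omega$ contains no closed minimal hypersurface other than components of $\Sh$, then $\cA=|\Sh|$, and equality forces $\Omega$ to be isometric to the domain between $\Sigma$ and $\p\SM$.
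\end{theo}

The hypotheses on $\Sigma$ are optimal in the sense of (a) and (b) below. Let
\[
P=N(H_m\gamma-A)+(\p_\nu N)\,\gamma
\]
denote the Brown--York stress tensor of $\Sigma$.

\begin{theo}\label{thm-sharp}
Let $m>0$ and $\ve>0$. Each of the following classes contains a hypersurface $\Sigma\subset\SM$ with $H_m>0$ for which \eqref{eq-main} fails:
\begin{enumerate}
\item[(a)] $n\ge2$, $\Sigma$ is star-shaped, and $\sigma_2+(1+\ve)H_m\,\p_\nu N>0$;
\item[(b)] $n\ge3$, $\Sigma$ is $2$-convex and satisfies \eqref{eq-cond}, and $\p_\nu N>-\ve|\bar\nabla N|$;
\item[(c)] $n\ge3$, $\Sigma$ is star-shaped, and $P$ is positive definite.
\end{enumerate}
In each case \eqref{eq-main} is violated by a scalar flat manifold $\Omega$ which satisfies {\rm(i)} and {\rm(ii)}, has $\cA=|\Sh|$, and has $\Sh$ as its only closed minimal hypersurface.
\end{theo}

When $n=2$ there is no example of type (b), because \eqref{eq-cond} then implies that $\Sigma$ is star-shaped (Proposition \ref{prop-star}).

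We now relate these statements to earlier work. Shi and Tam \cite{ST} proved that $\int(H_0-H)\,d\sigma\ge0$ when the boundary is isometric to a strictly convex Euclidean hypersurface with mean curvature $H_0$. Eichmair, Miao and Wang \cite{EMW} extended this to star-shaped, $2$-convex hypersurfaces. Inequality \eqref{eq-main} is due to Miao \cite{Miao09} for round $2$-spheres, and to Lu and Miao in the following generality.

\begin{theo}[\cite{LM}]\label{thm-LM}
Inequality \eqref{eq-main} holds with $\cA=|\Sh|$ if $n<7$, $\Omega$ has no closed minimal hypersurface other than components of $\Sh$, and $\Sigma$ is star-shaped and $2$-convex with $\bRic(\nu,\nu)\le0$.
\end{theo}

Lu and Miao later settled the equality case \cite{LM2,LM3}. Chen \cite{Chen} treated other spherically symmetric static references in dimension three, again under convexity and a sign condition on $\bRic(\nu,\nu)$.

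In $\SM$, the condition $\bRic(\nu,\nu)\le0$ says that the angle between $\nu$ and the radial direction is at most $\arccos(1/\sqrt{n+1})$. Theorem \ref{thm-main} allows every angle below $\pi/2$, and Theorem \ref{thm-sharp}(b) shows that $\pi/2$ is the true threshold when $n\ge3$. Theorem \ref{thm-main} also goes past $2$-convexity, since the term $H_m\p_\nu N$ in \eqref{eq-cond} is positive. The removal of the restriction $n<7$ is owed to the Riemannian Penrose inequality of Bi and Zhu \cite{BZ}, and the final rigidity assertion is an application of \cite{LM3}.

\begin{exam}\label{exam}
Let $n=2$ and let $\Sigma$ be the coordinate ellipsoid centered at $x=0$ with semi-axes $\rho,\rho,\ell$, where $\ell\ge\rho>2m$. The Ricci condition of Theorem \ref{thm-LM} requires $\ell/\rho\le\sqrt2+\sqrt3$, and convexity of $\Sigma$ in $\mathbb M^3_m$ requires $\ell/\rho\le(\rho/m+1/2)^{1/2}$. Theorem \ref{thm-main} applies whenever $\ell/\rho\le\rho/(\sqrt2\,m)$. The computation is in Section \ref{sec-basic}.
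\end{exam}

\begin{rema}\label{rem-general}
The proof of Theorem \ref{thm-main} uses only that $\Sigma$ is star-shaped and
\begin{equation}\label{eq-general}
H_m>0,\qquad N\sigma_2+H_m\,\p_\nu N>0,\qquad \sigma_2^E>0,
\end{equation}
where $\sigma_2^E$ is computed in the metric $g_E$. By Lemma \ref{lem-imply}, a star-shaped, mean convex $\Sigma$ satisfies \eqref{eq-general} as soon as $\sigma_2+\frac2{1+N}H_m\p_\nu N\ge0$.
\end{rema}

\begin{rema}
We do not obtain a full characterization of the mean convex $\Sigma$ for which \eqref{eq-main} always holds. The condition $P\ge0$ is necessary (Theorem \ref{thm-nec}), and by Theorem \ref{thm-sharp}(c) it is not sufficient when $n\ge3$. We do not know whether it is sufficient when $n=2$.
\end{rema}

The proof of Theorem \ref{thm-main} keeps the scheme of \cite{ST,LM}. One foliates the exterior of $\Sigma$, changes the lapse as Bartnik \cite{Bartnik} did to get a scalar flat extension of $\Omega$, and applies the Riemannian Penrose inequality. Two steps are different. First, the coefficient $N\sigma_2+H_m\p_\nu N$ in the monotonicity formula of \cite{LM} equals $(-\Delta+\frac R2)N$, where $R$ is the scalar curvature of the leaf. Its positivity therefore makes $N$ a barrier for the lapse, and no sign is needed for $R$ or $\sigma_2$. Second, we use no curvature flow in $\SM$. The conditions \eqref{eq-general} are preserved by the dilations $x\mapsto e^tx$, $t\ge0$, which carry $\Sigma$ to the nearly Euclidean region. There it can be slowly rounded.

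Section \ref{sec-mono} contains the monotonicity formula and the barrier argument. The foliation is built in Section \ref{sec-fol} and the extension in Section \ref{sec-ext}. Section \ref{sec-app} proves Theorem \ref{thm-main} and a bound for the Bartnik mass. Section \ref{sec-sharp} gives the necessary condition and proves Theorem \ref{thm-sharp}.

\section{Monotonicity formula and a barrier}\label{sec-mono}

Let $\E$ be the closed exterior of $\Sigma$ in $\SM$. Suppose $\E$ is smoothly foliated by closed hypersurfaces $\{\Sigma_t\}_{t\ge0}$, with $\Sigma_0=\Sigma$, moving outward with normal speed $f>0$. Following the normal trajectories, we write $\bg=f^2dt^2+g_t$. On each leaf let $\Delta$ and $R$ be the Laplacian and scalar curvature of $g_t$, and set
\[
L=-\Delta+\frac R2,\qquad S=\sigma_2+H_m\frac{\p_\nu N}N .
\]
The static equations $\bar\nabla^2N=N\bRic$ and $\bar\Delta N=0$ give $\Delta N=-N\bRic(\nu,\nu)-H_m\p_\nu N$. The Gauss equation gives $\frac R2=\sigma_2-\bRic(\nu,\nu)$. Hence
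\begin{equation}\label{eq-LN}
LN=NS.
\end{equation}

For a function $\eta>0$ on $\E$, let $g_\eta=\eta^2dt^2+g_t$. In this metric the leaves have second fundamental form $A_\eta=\eta^{-1}fA$ and mean curvature $H_\eta=\eta^{-1}fH_m$.

\begin{prop}\label{prop-lapse}
Suppose $H_m>0$ and $S>0$ on every leaf. Then any smooth positive function on $\Sigma$ extends to a smooth function $\eta>0$ on $\E$ such that $g_\eta$ is scalar flat. Moreover,
\begin{equation}\label{eq-mono}
\frac d{dt}\int_{\Sigma_t}N(H_m-H_\eta)\,d\sigma=-\int_{\Sigma_t}NS\,\frac{(\eta-f)^2}\eta\,d\sigma .
\end{equation}
\end{prop}

Formula \eqref{eq-mono} is \cite[Proposition 2.2]{LM}. We include its short derivation.

\begin{proof}
The variation formula for the mean curvature and the Gauss equation give
\[
\p_tH_\eta=-\Delta\eta+\frac\eta2\left(R-R(g_\eta)-H_\eta^2-|A_\eta|^2\right).
\]
Put $a=fH_m=\eta H_\eta>0$, so that $\p_t\,d\sigma=a\,d\sigma$. Then $R(g_\eta)=0$ if and only if
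\begin{equation}\label{eq-density}
\p_t(H_\eta\,d\sigma)=\left(L\eta+\eta^{-1}f^2\sigma_2\right)d\sigma ,
\end{equation}
that is, $a\,\p_t\eta=-\eta^2L\eta+(\p_ta+a^2-f^2\sigma_2)\eta$. Substitute $\eta=N\zeta$ and use \eqref{eq-LN}. The equation becomes
\begin{equation}\label{eq-zeta}
a\,\p_t\zeta=N^2\zeta^2\left(\Delta\zeta+2\langle\nabla\log N,\nabla\zeta\rangle-S\zeta\right)+c\,\zeta,
\end{equation}
where $c=\p_ta+a^2-f^2\sigma_2-a\,\p_t\log N$ depends only on the foliation.

Equation \eqref{eq-zeta} is parabolic while $\zeta>0$, so it has a positive solution on a maximal interval $[0,t_*)$. Suppose $t_*<\infty$. Since $S>0$, we have $\p_t\zeta\le C\zeta$ at a spatial maximum, so $\zeta$ is bounded above. Using this bound, $\p_t\zeta\ge-C'\zeta$ at a spatial minimum, so $\zeta$ is bounded away from zero. Thus \eqref{eq-zeta} is uniformly parabolic with bounded coefficients. The Krylov--Safonov and Schauder estimates then extend $\zeta$ smoothly past $t_*$, a contradiction.

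By \eqref{eq-density}, \eqref{eq-LN} and $\p_tN=f\p_\nu N$,
\[
\frac d{dt}\int_{\Sigma_t}NH_\eta\,d\sigma
=\int_{\Sigma_t}\left(\eta\,LN+\frac{f^2}{\eta}(N\sigma_2+H_m\p_\nu N)\right)d\sigma
=\int_{\Sigma_t}NS\left(\eta+\frac{f^2}\eta\right)d\sigma .
\]
Since $\bg$ is scalar flat, this also holds for $\eta=f$. Subtracting gives \eqref{eq-mono}.
\end{proof}

\section{Foliations in Schwarzschild manifolds}\label{sec-fol}

The aim of this section is the following result.

\begin{theo}\label{thm-fol}
Let $\Sigma$ be star-shaped and satisfy \eqref{eq-general}. Then $\E$ has a smooth foliation $\{\Sigma_t\}_{t\ge0}$, with $\Sigma_0=\Sigma$ and positive normal speed, such that $H_m>0$ and $S>0$ on every leaf and $\Sigma_t=\{|x|=e^t\}$ for large $t$.
\end{theo}

\subsection{Basic formulae}\label{sec-basic}
As in \cite{Chen}, we use conformal flatness to regard $\Sigma$ as a Euclidean hypersurface. Let $\nu_E$, $\kappa_i^E$, $H_E$, $\sigma_2^E$ be its Euclidean unit normal and curvatures, and put
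\[
\lambda=(1+y)^{\frac2{n-1}},\qquad k=\frac{x\cdot\nu_E}{|x|^2},\qquad b=\frac{2yk}{1+y}.
\]
Thus $\bg=\lambda^2g_E$, and star-shapedness means $k>0$. From $\p_{\nu_E}y=-(n-1)yk$ we get $\p_{\nu_E}\log\lambda=-b$. Hence the principal curvatures $\kappa_i$ in $\SM$ satisfy
\begin{equation}\label{eq-conf}
\lambda\kappa_i=\kappa_i^E-b,\qquad \lambda H_m=H_E-nb,\qquad\text{and}\qquad \lambda\,\p_\nu N=\frac{(n-1)b}{1+y}.
\end{equation}
Expanding $\sigma_2^E$ and using $1+y=\frac2{1+N}$, we obtain
\begin{equation}\label{eq-s2E}
\sigma_2^E=\lambda^2\left(\sigma_2+\frac2{1+N}H_m\p_\nu N\right)+\frac{n(n-1)}2b^2 .
\end{equation}
Also $\lambda^2S=\sigma_2^E-(n-1)bH_E+\frac{n(n-1)}2b^2+\frac{(n-1)b}{1-y}(H_E-nb)$. The terms of first order in $y$ cancel, leaving
\begin{equation}\label{eq-key}
\lambda^2S=\sigma_2^E+z(y)\,k\,(H_E-nk),\qquad z(y)=\frac{2(n-1)y^2}{1-y^2}.
\end{equation}

\begin{lemm}\label{lem-imply}
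Let $\Sigma$ be star-shaped with $H_m>0$ and $\sigma_2+\frac2{1+N}H_m\p_\nu N\ge0$. Then \eqref{eq-general} holds. In particular, a star-shaped $\Sigma$ satisfying \eqref{eq-cond} satisfies \eqref{eq-general}.
\end{lemm}

\begin{proof}
We have $H_m\p_\nu N>0$, $b>0$ and $1<\frac2{1+N}<\frac1N$. Now use \eqref{eq-s2E}.
\end{proof}

We can now verify Example \ref{exam}. For $n=2$, \eqref{eq-conf} gives
\[
\lambda^2(\sigma_2+H_m\p_\nu N)=\sigma_2^E-\frac y{1+y}\,bH_E-Nb^2 .
\]
On the ellipsoid, $w=x\cdot\nu_E$ lies in $[\rho,\ell]$, and the Euclidean principal curvatures are $w^3/(\rho\ell)^2\le w/\rho^2$. Moreover $y\le m/(2\rho)$ and $b\le mw/\rho^3$. So $H_m>0$, and the expression above is at least $w^2(\rho^{-2}\ell^{-2}-2m^2\rho^{-6})$. This gives the last claim of the example. The first two follow from $\min w/|x|=2\rho\ell/(\rho^2+\ell^2)$ and from \eqref{eq-conf} at the equator.

\subsection{Construction of the foliation}

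\begin{lemm}\label{lem-dil}
If $\Sigma$ is star-shaped and satisfies \eqref{eq-general}, then so does $e^t\Sigma$ for all $t\ge0$.
\end{lemm}

\begin{proof}
Fix $x\in\Sigma$ and let $y,k,H_E,\sigma_2^E$ be the values at $x$. At the point $e^tx\in e^t\Sigma$ they become $y_t=e^{-(n-1)t}y$, $e^{-t}k$, $e^{-t}H_E$ and $e^{-2t}\sigma_2^E$. By \eqref{eq-conf} and \eqref{eq-key}, at that point
\begin{equation}\label{eq-scaled}
e^t\lambda H_m=H_E-\frac{2ny_t}{1+y_t}\,k,\qquad e^{2t}\lambda^2S=\sigma_2^E+z(y_t)\,k\,(H_E-nk).
\end{equation}
The first expression increases with $t$. The second is an affine function of $z(y_t)\in[0,z(y)]$, and by \eqref{eq-general} it is positive at both ends of this interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fol}]
By \eqref{eq-conf} and \eqref{eq-general}, $\Sigma$ is a star-shaped Euclidean hypersurface with $H_E>0$ and $\sigma_2^E>0$. Gerhardt \cite{G} and Urbas \cite{U} proved that the Euclidean flow with speed $(\sigma_2^E)^{-1/2}$ from such a hypersurface exists for all time and preserves these properties, and that its rescaled radial function converges smoothly to a constant. Follow the rescaled flow until it is $C^2$-close to its limit, interpolate the radial function linearly, rescale, and reparametrize. This gives a smooth family of radial graphs
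\[
\Gamma_\tau=\{\rho_\tau(\theta)\,\theta:\theta\in\mathbb S^n\},\qquad \tau\ge0,
\]
with $H_E>0$ and $\sigma_2^E>0$, such that $\Gamma_\tau=\Sigma$ for $\tau\le1$ and $\rho_\tau\equiv1$ for $\tau\ge2$.

For a large constant $T$, define $\Sigma_t=e^t\,\Gamma_{t/T}$. Since $\p_t\log(e^t\rho_{t/T})=1+O(T^{-1})$, these hypersurfaces foliate $\E$ with positive speed. For $t\le T$, Lemma \ref{lem-dil} gives $H_m>0$ and $S>0$. For $t\ge T$, apply \eqref{eq-scaled} with $\Gamma_{t/T}$ in place of $\Sigma$. The family $\{\Gamma_\tau\}$ is compact and $y_t\le Ce^{-(n-1)T}$, so both expressions are positive if $T$ is large.
\end{proof}

\subsection{Star-shapedness in dimension three}

\begin{prop}\label{prop-star}
If $n=2$ and $\Sigma$ satisfies \eqref{eq-cond}, then $\Sigma$ is star-shaped.
\end{prop}

\begin{proof}
The field $Y=x^i\p_i$ is the $\bg$-gradient of an increasing function $\Phi$ of $|x|$, and $\bar\nabla^2\Phi=N\bg$. The support function $u=\bg(Y,\nu)$ is a positive multiple of $\p_\nu N$. On $\Sigma$,
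\[
\nabla u=A(\nabla\Phi),\qquad \nabla^2\Phi=N\gamma-uA .
\]
The larger principal curvature is at least $H_m/2$, so \eqref{eq-cond} gives $A\ge-2(\p_\nu N)_+\gamma$. Along the flow of $-\nabla\Phi$ on $\Sigma$ we therefore have $\dot u\le Cu_+$, and the set $\{u\le0\}$ is forward invariant. Suppose it is nonempty. A point where $\Phi$ attains its minimum on this set then belongs to
\[
Z=\{\nabla\Phi=0,\ u<0\}.
\]

Let $D$ be the compact connected domain between $\Sigma$ and the horizon. At points of $Z$ we have $\nabla^2\Phi>0$, and $Y$ points into $D$. So $Z$ is a finite nonempty set of strict local minima of $\Phi|_D$. At every point of $D$ outside $Z$ and the horizon, $\Phi$ decreases in some direction pointing into $D$. A partition of unity gives a vector field on $D$ which nowhere points outward, vanishes on $Z$ and on the horizon, and strictly decreases $\Phi$ elsewhere. The basins of attraction of the horizon and of the points of $Z$ are disjoint, nonempty and open, and they cover $D$. This contradicts connectedness.
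\end{proof}

\section{Asymptotically flat extensions}\label{sec-ext}

Our leaves are eventually round, so the asymptotic analysis reduces to the following case of \cite[Theorem 2.1]{ST}. If $U>0$ and the metric $U^2dr^2+r^2g_{\mathbb S^n}$ on $[r_0,\infty)\times\mathbb S^n$ is scalar flat, then it is asymptotically flat and
\begin{equation}\label{eq-ST}
U=1+m_0r^{1-n}+O(r^{-n}),
\end{equation}
where $m_0$ is its ADM mass.

\begin{theo}\label{thm-ext}
Let $\Sigma$ be star-shaped and satisfy \eqref{eq-general}, and let $H>0$ be a smooth function on $\Sigma$. Then $\E$ carries a scalar flat, asymptotically flat metric $g_\eta$, in which $\Sigma$ has induced metric $\gamma$ and mean curvature $H$, and in which the leaves $\Sigma_t$ have positive mean curvature. Its ADM mass satisfies
\begin{equation}\label{eq-mass}
\m(g_\eta)\le m+\frac1{n\omega_n}\int_\Sigma N(H_m-H)\,d\sigma ,
\end{equation}
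with equality only if $g_\eta=\bg$ and $H=H_m$.
\end{theo}

\begin{proof}
Take the foliation of Theorem \ref{thm-fol}, and apply Proposition \ref{prop-lapse} with $\eta|_\Sigma=fH_m/H$. Then $H_\eta>0$ everywhere and $H_\eta=H$ on $\Sigma$.

For large $t$, let $r$ be the area radius of the round leaf $\Sigma_t$. Then $f\,dt=dr/N$ and $N=(1-2mr^{1-n})^{1/2}$. So $g_\eta=U^2dr^2+r^2g_{\mathbb S^n}$ with $U=\eta/(fN)$, and $H_m=nN/r$, $H_\eta=n/(rU)$. By \eqref{eq-ST},
\[
\lim_{t\to\infty}\frac1{n\omega_n}\int_{\Sigma_t}N(H_m-H_\eta)\,d\sigma=\m(g_\eta)-m .
\]
Since $S>0$, integrating \eqref{eq-mono} gives \eqref{eq-mass}, with equality only if $\eta\equiv f$.
\end{proof}

\section{Geometric applications}\label{sec-app}

We use the Riemannian Penrose inequality in the following form.

\begin{theo}[\cite{HI,B,BL,BZ}]\label{thm-RPI}
Let $(M^{n+1},g)$, $n\ge2$, be a smooth, complete, one-ended asymptotically flat manifold with nonnegative scalar curvature and compact minimal boundary, possibly empty. Let $\cA(g)$ be the infimum of the areas of hypersurfaces enclosing $\p M$. Then $\m(g)\ge\frac12(\cA(g)/\omega_n)^{\frac{n-1}n}$.
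\end{theo}

This form is obtained by applying the cited results to the exterior of the outermost minimizing enclosure of $\p M$; see \cite[Proposition 5.4]{BDKS}. For $n\ge7$ that enclosure may be singular, which is allowed in \cite{BZ}. When $\p M=\emptyset$, the statement is the positive mass theorem \cite{SY,BW}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-imply}, Theorem \ref{thm-ext} applies. Glue $(\E,g_\eta)$ to $(\Omega,\fg)$ along $\Sigma=\So$, and call the result $(\hat M,\hat g)$. The two mean curvatures agree along $\Sigma$.

The unit normal field of the leaves has positive divergence in $(\E,g_\eta)$. Let $G\subset\hat M$ be a compact region containing a collar of $\Sh$, with boundary transverse to $\Sigma$. The divergence theorem on $G\cap\E$ gives $|G\cap\Sigma|\le|\p G\cap\E|$. So replacing $G$ by $G\cap\Omega$ does not increase boundary area, and $\cA(\hat g)\ge\cA$.

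We remove the corner as in \cite{Miao02,Miao09,MM}. By \cite[Proposition 3.1]{Miao02}, there are metrics $g_\delta$ which equal $\hat g$ outside the $\delta$-neighborhood of $\Sigma$, converge uniformly to $\hat g$ as $\delta\to0$, and satisfy $R(g_\delta)\ge-C$. After a further approximation they are smooth. Choose smooth functions $0\le f_\delta\le C$, supported in the $2\delta$-neighborhood, with $R(g_\delta)+f_\delta\ge0$. The Sobolev constants of $g_\delta$ are uniform and $f_\delta\to0$ in $L^q$ for all $q<\infty$. Hence, for small $\delta$, the problem
\[
\tfrac{4n}{n-1}\Delta_{g_\delta}u_\delta+f_\delta u_\delta=0,\qquad \p_\nu u_\delta=0\ \text{on }\Sh,\qquad u_\delta\to1\ \text{at infinity}
\]
is coercive, and its solution satisfies $u_\delta\ge1$ and $\int f_\delta u_\delta\to0$. The metric $u_\delta^{4/(n-1)}g_\delta$ has nonnegative scalar curvature, minimal boundary, and mass $\m(g_\eta)+\frac1{2n\omega_n}\int f_\delta u_\delta$. Its enclosing area is at least $(1-o(1))\cA$. Applying Theorem \ref{thm-RPI} and letting $\delta\to0$, we get
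\[
\m(g_\eta)\ge\frac12\left(\frac\cA{\omega_n}\right)^{\frac{n-1}n}.
\]
With \eqref{eq-mass}, this proves \eqref{eq-main}. If equality holds in \eqref{eq-main}, it holds in \eqref{eq-mass}. Then $g_\eta=\bg$, $H=H_m$, and both sides equal $m$.

Finally, let $n<7$ and suppose $\Omega$ has no other closed minimal hypersurface. A least area enclosure of $\Sh$ avoids $\So$ because $H>0$. It is therefore smooth and minimal, and so equals $\Sh$. Thus $\Sh$ is strictly outer minimizing and $\cA=|\Sh|$. In these dimensions, \cite[Theorem 1.1]{LM3} states that a manifold glued as above, with strictly outer minimizing minimal boundary and equality in the Penrose inequality, is smooth and isometric to Schwarzschild. So equality in \eqref{eq-main} gives an isometry $\hat M\to\SM$. Its restriction to $(\E,\bg)$ preserves $|\bRic|$, hence $|x|$, and is therefore an orthogonal map. It follows that $\Omega$ is isometric to the domain between $\Sigma$ and the horizon.
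\end{proof}

Let $\m_B(\gamma,H)$ be the Bartnik mass, defined as the infimum of the masses of asymptotically flat manifolds with nonnegative scalar curvature whose boundary is outer minimizing and has data $(\gamma,H)$. The extension in Theorem \ref{thm-ext} is such a manifold. This extends \cite[Theorem 5.1]{LM} to non-convex references.

\begin{coro}
If $\Sigma$ is star-shaped and satisfies \eqref{eq-cond}, then for every smooth $H>0$,
\[
\m_B(\gamma,H)\le m+\frac1{n\omega_n}\int_\Sigma N(H_m-H)\,d\sigma .
\]
\end{coro}

\section{A necessary condition and counterexamples}\label{sec-sharp}

\subsection{Bending the boundary}
For $p\in\Sigma$, identify $T_p\Sigma$ with $\R^n$. For $\varphi\in C_c^\infty(\R^n)$, define
\[
Q_p(\varphi)=\int_{\R^n}\left(P_p(D\varphi,D\varphi)-\frac{N(p)}2|D\varphi|^2\Delta\varphi\right)d\xi .
\]
The cubic term has the form familiar from brane bending in the physics literature \cite{LPR}.

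\begin{theo}\label{thm-nec}
Let $\Sigma$ have $H_m>0$. Suppose $Q_p(\varphi)<0$ for some $p$ and some $\varphi$ with $\Delta\varphi<H_m(p)$. Then \eqref{eq-main} is violated by a manifold $\Omega$ with the properties listed at the end of Theorem \ref{thm-sharp}. In particular, this is the case if $P$ has a negative eigenvalue somewhere.
\end{theo}

We need a standard first variation formula; compare \cite{MST}. Let $D$ be the domain between the horizon and a hypersurface $\Sigma'$, and let $h$ be a symmetric $2$-tensor vanishing near the horizon. The linearizations at $\bg$ of the scalar curvature and of the mean curvature of $\Sigma'$ are
\begin{align*}
R'(h)&=-\bar\Delta\tr h+\Div\Div h-\langle\bRic,h\rangle,\\
2H'(h)&=(d\tr h-\Div h)(\nu)-\Div_{\Sigma'}\big(h(\nu,\cdot)^\top\big)-\langle A,h\rangle .
\end{align*}
Integrating by parts and using the static equations, we find
\begin{equation}\label{eq-first}
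\frac12\int_DNR'(h)\,dv+\int_{\Sigma'}N\Big(H'(h)+\frac12H_m\tr_{\Sigma'}h\Big)d\sigma=\frac12\int_{\Sigma'}\langle P,h\rangle\,d\sigma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-nec}]
We bend $\Sigma$ near $p$ at a small scale $\ve$, restore its induced metric, and then restore the scalar curvature.

\smallskip
\emph{Step 1: bending.} Let $\xi$ be normal coordinates on $\Sigma$ at $p$, and let $\varrho$ be the signed outward distance from $\Sigma$. Put $\phi(\xi)=\ve^2\varphi(\xi/\ve)$. For $s\in[0,1]$ let $\Sigma^s$ be the graph $\varrho=s\phi$. Denote by $\gamma_s,A_s,H_s,N_s,P_s,d\sigma_s$ its data in $\SM$, pulled back to $\Sigma$. They are independent of $s$ outside a set $\{|\xi|\le C\ve\}$. On this set,
\begin{equation}\label{eq-exp}
\begin{aligned}
\p_s\gamma_s&=2\ve^2(\varphi A+s\,D\varphi\otimes D\varphi)+O(\ve^3),\\
\p_sN_s&=\ve^2\varphi\,\p_\nu N+O(\ve^3),\\
A_s&=A-sD^2\varphi+O(\ve),\\
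P_s&=P-sN(\Delta\varphi\,I-D^2\varphi)+O(\ve).
\end{aligned}
\end{equation}
On the right, $\varphi$ and its derivatives are evaluated at $\xi/\ve$, and all other quantities at $p$.

Apply \eqref{eq-first} on $\Sigma^s$ to the Lie derivative of $\bg$ along an extension of the variation field. For this tensor $R'=0$, and we obtain
\begin{equation}\label{eq-ds}
\frac d{ds}\int_\Sigma N_sH_s\,d\sigma_s=\int_\Sigma\Big(H_s\,\p_sN_s+\frac12\langle P_s,\p_s\gamma_s\rangle_{\gamma_s}\Big)d\sigma_s .
\end{equation}

\smallskip
\emph{Step 2: restoring the boundary metric.} Let $D$ be the domain between $\Sigma^1$ and the horizon. Choose $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and set
\[
g=\bg+h,\qquad h=\chi(\varrho/\ve)\,(\gamma_0-\gamma_1)_{ij}\,d\xi^id\xi^j .
\]
Then $g$ induces the metric $\gamma_0=\gamma$ on $\Sigma^1$. The tensor $h$ is supported in a ball $B_\ve$ of radius $C\ve$ about $p$, and $|\p^jh|\le C\ve^{2-j}$ for $j\le2$. Since $A_1$ is bounded, the scalar curvature $R_g$ and the $g$-mean curvature $H_g$ of $\Sigma^1$ satisfy, on $B_\ve$,
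\[
R_g=R'(h)+O(\ve^2)=O(1),\qquad H_g-H_1=H'(h)+O(\ve^3)=O(\ve).
\]
Define
\[
J=\int_\Sigma N_0(H_g-H_0)\,d\sigma_0+\frac12\int_DNR_g\,dv_g .
\]
Expanding $N_0H_g\,d\sigma_0$ about $N_1H_1\,d\sigma_1$ and using \eqref{eq-first} on $\Sigma^1$, we get
\begin{align*}
J={}&\int_\Sigma N_1H_1\,d\sigma_1-\int_\Sigma N_0H_0\,d\sigma_0\\
&-\int_\Sigma\Big(H_1(N_1-N_0)+\frac12\langle P_1,\gamma_1-\gamma_0\rangle_{\gamma_1}\Big)d\sigma_1+O(\ve^{n+3}).
\end{align*}
By \eqref{eq-ds} and \eqref{eq-exp}, up to errors $O(\ve^{n+3})$ this equals
\begin{align*}
&\int_0^1\!\!\int\Big((H_s-H_1)\,\p_sN_s+\frac12\langle P_s-P_1,\p_s\gamma_s\rangle\Big)d\xi\,ds\\
&\quad=\ve^{n+2}\int_0^1(1-s)\int_{\R^n}\Big(\varphi\langle P,D^2\varphi\rangle+sN\big(|D\varphi|^2\Delta\varphi-D^2\varphi(D\varphi,D\varphi)\big)\Big)d\xi\,ds .
\end{align*}
Since $\int D^2\varphi(D\varphi,D\varphi)=-\frac12\int|D\varphi|^2\Delta\varphi$, we conclude that
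\begin{equation}\label{eq-J}
J=-\tfrac12\ve^{n+2}Q_p(\varphi)+O(\ve^{n+3}).
\end{equation}

\smallskip
\emph{Step 3: restoring the scalar curvature.} Let $\Sh=\p\SM$, and consider the problem
\begin{equation}\label{eq-v}
\tfrac{4n}{n-1}\Delta_gv=R_g(1+v)\ \text{ in }D,\qquad v=0\ \text{ on }\Sigma^1,\qquad\p_\nu v=0\ \text{ on }\Sh .
\end{equation}
Pull it back to the fixed domain bounded by $\Sigma$, using $(\xi,\varrho)\mapsto(\xi,\varrho+\chi(\varrho/\ve)\phi(\xi))$. The pulled back metric equals $\bg$ outside $B_\ve$, converges uniformly to $\bg$, and has bounded first derivatives. By Sobolev embedding, the operator $\Delta_g-\frac{n-1}{4n}R_g$ then converges to $\bar\Delta$ in the norm of operators $W^{2,q}\to L^q$, for each $1<q<\infty$. So \eqref{eq-v} has a smooth solution for small $\ve$, and
\[
\|v\|_{W^{2,q}}\le C_q\|R_g\|_{L^q}\le C_q\,\ve^{(n+1)/q}.
\]
Taking $q$ large shows that $v\to0$ in $C^1$. Hence $v=o(\ve)$ on $B_\ve$. Near $\Sh$ the function $v$ is harmonic with zero Neumann data. Taking $q$ close to $1$, we see that $\|v\|_{C^2}^2=o(\ve^{n+2})$ on a fixed collar of $\Sh$.

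Let $(\Omega,\fg)=(D,(1+v)^{4/(n-1)}g)$ and $\So=\Sigma^1$. Then $\fg$ is scalar flat, $\Sh$ is minimal, and $\So$ is isometric to $\Sigma$. The mean curvature of $\So$ is
\[
H=H_g+\tfrac{2n}{n-1}\p_\nu v=H_m-(\Delta\varphi)(\xi/\ve)+o(1)>0 .
\]
The metric $\fg$ is $C^1$-close to $\bg$, and $C^2$-close near $\Sh$. In $\bg$, the mean curvature of the spheres $\{|x|=\mathrm{const}\}$ is positive off $\Sh$ and has positive radial derivative at $\Sh$. As $\Sh$ is $\fg$-minimal, these spheres also have positive $\fg$-mean curvature in $\Omega\setminus\Sh$. The maximum principle now shows that $\Sh$ is the only closed minimal hypersurface. The divergence theorem, applied to their unit normal field, gives $\cA=|\Sh|_{\fg}$.

\smallskip
\emph{Step 4: comparison.} The function $\Delta_gN$ is $O(\ve)$ and supported in $B_\ve$, and $N_1-N_0=O(\ve^2)$ is supported in $\{|\xi|\le C\ve\}$. Green's formula for $N$ and $v$ therefore gives
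\[
\frac{2n}{n-1}\left(\int_\Sigma N_0\,\p_\nu v\,d\sigma_0+\int_{\Sh}v\,|\bar\nabla N|\,d\sigma_{\bg}\right)=\frac12\int_DNR_g\,dv_g+o(\ve^{n+2}).
\]
On $\Sh$, the function $|\bar\nabla N|$ is constant with integral $(n-1)\omega_nm$. Expanding $\cA=\int_{\Sh}(1+v)^{2n/(n-1)}d\sigma_{\bg}$, we get
\[
n\omega_n\left(\frac12\Big(\frac\cA{\omega_n}\Big)^{\frac{n-1}n}-m\right)=\frac{2n}{n-1}\int_{\Sh}v\,|\bar\nabla N|\,d\sigma_{\bg}+o(\ve^{n+2}).
\]
Consequently,
\[
\int_\Sigma N(H-H_m)\,d\sigma+n\omega_n\left(\frac12\Big(\frac\cA{\omega_n}\Big)^{\frac{n-1}n}-m\right)=J+o(\ve^{n+2}).
\]
By \eqref{eq-J} this is positive for small $\ve$, so \eqref{eq-main} fails.

For the last assertion, suppose $P_p(e_1,e_1)<0$. Take $\varphi_1=\psi(\xi)\sin(\Lambda\xi_1)$ with $0\ne\psi\in C_c^\infty(\R^n)$ and $\Lambda$ large, so that $\int P_p(D\varphi_1,D\varphi_1)<0$. A small positive multiple of $\varphi_1$ satisfies the hypotheses.
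\end{proof}

\subsection{Construction of the examples}
The next lemma is an elementary case of Gromov's local flexibility lemma; see \cite{BH}.

\begin{lemm}\label{lem-flex}
Let $\mathcal R$ be an open condition on the position, unit normal and second fundamental form of a hypersurface, which is convex in the second fundamental form. Suppose $\Sigma$ satisfies $\mathcal R$, $p\in\Sigma$, and $(p,\nu(p),A')$ satisfies $\mathcal R$. Then there are hypersurfaces arbitrarily $C^1$-close to $\Sigma$ which satisfy $\mathcal R$, are tangent to $\Sigma$ at $p$, and have second fundamental form $A'$ there.
\end{lemm}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. In normal coordinates at $p$, put $\chi_\delta=\chi(\log|\xi|/\log\delta)$ and $\phi=\frac12\chi_\delta\,(A_p-A')(\xi,\xi)$. As $\delta\to0$, we have $\phi\to0$ in $C^1$ and $D^2\phi=\chi_\delta(A_p-A')+O(1/|\log\delta|)$. The normal graph of $\phi$ agrees with $\Sigma$ for $|\xi|\ge\delta$. For $|\xi|\le\delta$, its second fundamental form is $(1-\chi_\delta)A_p+\chi_\delta A'+o(1)$.
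\end{proof}

The function $\sigma_2(A)/\tr A=\frac12(\tr A-|A|^2/\tr A)$ is concave on $\{\tr A>0\}$, and $P$ is affine in $A$. So each class in Theorem \ref{thm-sharp}, taken with $H_m>0$ and with strict inequalities, defines a condition to which the lemma applies.

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
(a) Start with a sphere $\{|x|=\mathrm{const}\}$ so large that $N>(1+\ve)^{-1}$ on it, and fix a point $p$. Choose $\alpha$ with $\p_\nu N/N<\alpha<(1+\ve)\p_\nu N$, and let $A'=\diag(\Lambda,-\alpha,0,\dots,0)$. As $\Lambda\to\infty$, $\sigma_2(A')/\tr A'\to-\alpha$. So for large $\Lambda$, Lemma \ref{lem-flex} gives a hypersurface of class (a) with $A=A'$ at $p$. There $P_{11}=-N\alpha+\p_\nu N<0$, and Theorem \ref{thm-nec} applies.

(b) Apply Lemma \ref{lem-flex} in Euclidean space to the unit sphere, the condition of $2$-convexity, and $A'=\diag(1,1,-\frac14,0,\dots,0)$. This gives a $2$-convex hypersurface $\Gamma$, star-shaped about $0$, which bounds a non-convex domain $G$. The continuous function
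\[
\mu(o)=\min_{x\in\Gamma}\frac{(x-o)\cdot\nu_E}{|x-o|},\qquad o\in G,
\]
is positive at $0$. It is negative somewhere, because $G$ has points on both sides of a tangent plane. Choose $o$ with $-\ve<\mu(o)<0$, and translate $o$ to the origin. By \eqref{eq-conf}, a sufficiently large dilate of $\Gamma$ lies in $\SM$ and belongs to class (b) with strict inequalities. It has a point $p$ where $\p_\nu N<0$.

At $p$, choose $\alpha$ with $|\p_\nu N|<\alpha<|\p_\nu N|/N$, and let $A'=\diag(\Lambda,\alpha,0,\dots,0)$. Now $\sigma_2(A')/\tr A'\to\alpha$. So for large $\Lambda$, Lemma \ref{lem-flex} gives a hypersurface of class (b) with $P_{11}=N\alpha+\p_\nu N<0$ at $p$. Theorem \ref{thm-nec} applies again.

(c) Start with a sphere $\{|x|=\mathrm{const}\}$, on which $P>0$, and fix a point $p$. For small $\delta>0$, put
\[
P'=\diag(\delta,\delta,\beta,\dots,\beta),\qquad \beta=\frac{(n-1)N+n\,\p_\nu N-2\delta}{n-2}>0 .
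\]
The matrix $A'=I-N^{-1}(P'-\p_\nu N\,I)$ has trace $1$ and stress tensor $P'$. Lemma \ref{lem-flex} gives a hypersurface of class (c) with $H_m(p)=1$ and $P_p=P'$.

Fix a nonzero radial function $\varphi_0\in C_c^\infty(\R^2)$ which is nondecreasing in the radius and has $|\Delta\varphi_0|\le\frac12$. Then
\[
c_0:=\int_{\R^2}|D\varphi_0|^2\Delta\varphi_0=\frac{4\pi}3\int_0^\infty\varphi_0'(r)^3\,dr>0 .
\]
Fix also $0\ne\psi\in C_c^\infty(\R^{n-2})$ with $0\le\psi\le1$, and let $\varphi=\varphi_0(\xi_1,\xi_2)\,\psi(\xi_3/\Lambda,\dots,\xi_n/\Lambda)$. For large $\Lambda$ we have $\Delta\varphi<1$, and
\[
\lim_{\Lambda\to\infty}\Lambda^{2-n}Q_p(\varphi)=\delta\int|D\varphi_0|^2\int\psi^2-\frac{N(p)}2\,c_0\int\psi^3 .
\]
This is negative if $\delta$ is small. Theorem \ref{thm-nec} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} C. B\"ar and B. Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. \textbf{75} (2022).

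\bibitem{Bartnik} R. Bartnik, \emph{Quasi-spherical metrics and prescribed scalar curvature}, J. Differential Geom. \textbf{37} (1993).

\bibitem{BZ} Y. Bi and J. Zhu, \emph{Riemannian Penrose inequality in all dimensions}, arXiv:2605.00680.

\bibitem{B} H. Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. \textbf{59} (2001).

\bibitem{BDKS} H. Bray, T. Dolmen, M. Khuri and D. Schmidt, \emph{Proof of the Penrose conjecture for maximally parameterized initial data sets}, arXiv:2610.20559.

\bibitem{BL} H. Bray and D. Lee, \emph{On the Riemannian Penrose inequality in dimensions less than eight}, Duke Math. J. \textbf{148} (2009).

\bibitem{BW} S. Brendle and Y. Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.

\bibitem{Chen} P.-N. Chen, \emph{A quasi-local Penrose inequality for the quasi-local energy with static references}, arXiv:1810.10168.

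\bibitem{EMW} M. Eichmair, P. Miao and X. Wang, \emph{Extension of a theorem of Shi and Tam}, Calc. Var. Partial Differential Equations \textbf{43} (2012).

\bibitem{G} C. Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. \textbf{32} (1990).

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001).

\bibitem{LM} S. Lu and P. Miao, \emph{Minimal hypersurfaces and boundary behavior of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. \textbf{113} (2019); arXiv:1703.08164.

\bibitem{LM2} S. Lu and P. Miao, \emph{Variation and rigidity of quasi-local mass}, arXiv:1802.10070.

\bibitem{LM3} S. Lu and P. Miao, \emph{Rigidity of Riemannian Penrose inequality with corners and its implications}, arXiv:2010.07963.

\bibitem{LPR} M. Luty, M. Porrati and R. Rattazzi, \emph{Strong interactions and stability in the DGP model}, J. High Energy Phys. (2003), no. 09, 029.

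\bibitem{MM} S. McCormick and P. Miao, \emph{On a Penrose-like inequality in dimensions less than eight}, Int. Math. Res. Not. (2019).

\bibitem{Miao02} P. Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. \textbf{6} (2002).

\bibitem{Miao09} P. Miao, \emph{On a localized Riemannian Penrose inequality}, Comm. Math. Phys. \textbf{292} (2009).

\bibitem{MST} P. Miao, Y. Shi and L.-F. Tam, \emph{On geometric problems related to Brown--York and Liu--Yau quasilocal mass}, Comm. Math. Phys. \textbf{298} (2010).

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Positive scalar curvature and minimal hypersurface singularities}, arXiv:1704.05490.

\bibitem{ST} Y. Shi and L.-F. Tam, \emph{Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. \textbf{62} (2002).

\bibitem{U} J. Urbas, \emph{On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures}, Math. Z. \textbf{205} (1990).

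\end{thebibliography}

\end{document}
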